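\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

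\begin{document}

\title[The lifting problem for sums of squares]
{Sum-of-squares formulae need not lift to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11E25; Secondary 14B07, 14B12, 15A66}
\keywords{sum-of-squares formulae; lifting to characteristic zero; Murphy's law; pure spinors; spinor bundles}

\begin{abstract}
For every odd prime $p$ we construct a sum-of-squares formula in characteristic $p$ that is not the reduction of any formula in characteristic zero, however much ramification is allowed. This answers the lifting problem for such formulae in the negative. More generally, we prove that the schemes of sum-of-squares formulae satisfy Murphy's law: up to smooth parameters, every singularity of finite type over $\Z[1/2]$ occurs on one of them. The formulae are subquotients of Clifford modules, and we determine their deformations completely.
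\end{abstract}

\maketitle

\section{Introduction}

The classical restrictions on compositions of sums of squares come from topology, and much work has gone into extending them to positive characteristic. The most direct way to do so would be to lift each formula to characteristic zero. We show that this is impossible in every odd characteristic, and that the obstructions to lifting can be arbitrarily complicated.

\subsection{Formulae in positive characteristic}

Let $A$ be a commutative ring in which $2$ is invertible. By a \emph{formula of type $[r,s,n]$} over $A$ we mean a list of bilinear forms $z_1,\ldots,z_n$ in $x$ and $y$, with coefficients in $A$, such that
\begin{equation}\label{eq:def}
 (x_1^2+\cdots+x_r^2)(y_1^2+\cdots+y_s^2)=z_1^2+\cdots+z_n^2
\end{equation}
in $A[x,y]$. Hurwitz~\cite{Hurwitz} asked which types occur; see~\cite{Shapiro} for the history.

By a lemma of K.~Y.~Lam and T.~Y.~Lam~\cite[Ch.~14]{Shapiro}, a formula over a field of characteristic zero gives a nonsingular bilinear map $\mathbb R^r\times\mathbb R^s\to\mathbb R^n$. Every topological obstruction to such maps therefore applies in characteristic zero. In characteristic $p$ the obstructions have had to be proved again one at a time. After work of Adem~\cite{Adem} in small codimension, Shapiro and Szyjewski~\cite{SS} obtained a weak form of the Hopf condition from Chow rings. Dugger and Isaksen proved the full condition by motivic cohomology~\cite{DI07} and found further conditions by \'etale homotopy~\cite{DI08}, and Xie~\cite{Xie} used Hermitian $K$-theory. On the constructive side, the Hurwitz--Radon formulae, and the short formulae of Hrube\v{s}~\cite{Hrubes} and Gaspers~\cite[Theorem~35]{Gaspers}, can all be written over $\Z[\frac12,\sqrt{-1}]$.

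\subsection{The lifting problem}

Comparing coefficients in \eqref{eq:def} defines an affine scheme $\cX_{r,s,n}$ of finite type over $\Z[1/2]$. Lynn~\cite{Lynn} used this scheme to prove that a given type occurs over $\overline{\F}_p$ if and only if it occurs over $\mathbb C$, once $p$ exceeds an explicit bound depending on the type. This leaves the \emph{lifting problem}: is every formula in odd characteristic the reduction of a formula over a local domain of characteristic zero? Equivalently, does every irreducible component of every $\cX_{r,s,n}$ meet the generic fibre? A positive answer would give all the obstructions above at once. We know of no earlier counterexample.

Throughout, $p$ is an odd prime, $k=\overline{\F}_p$, and $\Lambda$ is the ring of Witt vectors of $k$. For a scheme $Y$ of finite type over $\Z$ and a point $y\in Y(k)$, let $\widehat\cO_{Y,y}$ be the completed local ring of $Y\otimes\Lambda$ at $y$. If $\xi$ is a formula of type $[r,s,n]$ over $k$, its \emph{deformation ring} is $R_\xi=\widehat\cO_{\cX_{r,s,n},\xi}$. Two complete local $\Lambda$-algebras $R$ and $R'$ are \emph{stably isomorphic} if
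\[
 R[[t_1,\ldots,t_a]]\cong R'[[t_1,\ldots,t_b]]
\]
as $\Lambda$-algebras for some $a,b\geqslant0$. Our main result says that sum-of-squares formulae satisfy Murphy's law, in the sense of Vakil~\cite{Vakil}, away from the prime $2$.

\begin{theorem}\label{thm:main}
Let $Y$ be a scheme of finite type over $\Z$, and let $y\in Y(k)$. There is a sum-of-squares formula $\xi$ over $k$ such that $R_\xi$ is stably isomorphic to $\widehat\cO_{Y,y}$.
\end{theorem}

\begin{proof}
By Mn\"ev's theorem (Proposition~\ref{prop:mnev}), the ring $\widehat\cO_{Y,y}$ is stably isomorphic to the deformation ring of a configuration of points and lines in $\PP^2(k)$. Lemma~\ref{lem:balance} replaces the configuration by a balanced matrix, in the sense of Section~\ref{sec:formula}, whose deformations are required to preserve its rank and its zero entries. Proposition~\ref{prop:matrix} attaches to this matrix a formula with a stably isomorphic deformation ring.
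\end{proof}

\begin{corollary}\label{cor:lift}
For every odd prime $p$ and every $j\geqslant1$ there is a formula $\xi$ over $k$ that lifts to $\Lambda/p^j$, and such that $p^j=0$ in every local ring to which $\xi$ lifts. In particular, $\xi$ lifts to no local ring of characteristic zero.
\end{corollary}

\begin{proof}
Take $Y=\Spec\Z/p^j$. Then $R_\xi$ maps to $\Lambda/p^j$, and $p^j=0$ in $R_\xi$. The local ring of $\cX_{r,s,n}$ at $\xi$ embeds in $R_\xi$ by faithful flatness, so $p^j$ vanishes there too. A lift of $\xi$ to a local ring $A$, even with an extension of the residue field, gives a homomorphism from this local ring to $A$.
\end{proof}

Corollary~\ref{cor:plane} gives explicit types for which non-liftable formulae exist.

\subsection{Consequences and outlook}

For every odd $p$, some $\cX_{r,s,n}$ thus has an irreducible component lying entirely in characteristic $p$. Other choices of $Y$ give other behaviour. From $\Spec\Z[t]/(t^e-p)$ we obtain a formula that lifts to a finite extension of $\Lambda$ that is a discrete valuation ring exactly when the ramification index is divisible by $e$. From $\Spec\Z[t]/(t^2)$ we see that $\cX_{r,s,n}$ need not be reduced.

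These statements concern individual formulae. We do not decide whether some \emph{type} occurs over $\overline{\F}_p$ but not over $\mathbb C$, since our schemes may have other components that reach characteristic zero. What follows is that the two lists of types cannot be shown to agree by lifting each formula.

The construction uses isotropic vectors. We remove a totally isotropic subspace $K$ from a Clifford module by passing to $K^\perp/K$. For isotropic $x$, the image of multiplication by $x$ is then almost always a maximal isotropic subspace. It has no room to grow under deformation, and this lets us recover the Clifford module and $K$ from any deformed formula. The recovery uses Horrocks's device of killing first cohomology by an extension; see~\cite{BH}. The reduction to Mn\"ev's theorem follows the strategy of~\cite{Vakil}.

\subsection{Organisation}

Section~\ref{sec:criterion} describes the subquotients and gives a criterion under which all their deformations are again subquotients. In Section~\ref{sec:formula} we build $K$ from pure spinors, compute its deformations, and pass from configurations to matrices.

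\section{A deformation criterion}\label{sec:criterion}

From now on $A$ denotes an Artinian local $\Lambda$-algebra with residue field $k$. A \emph{small extension} is a surjection $A\to\bar A$ with kernel $\varepsilon A\cong k$. A morphism $F\to G$ of functors on such algebras is \emph{smooth} if
\[
 F(A)\longrightarrow F(\bar A)\times_{G(\bar A)}G(A)
\]
is surjective for every small extension. If $F$ and $G$ are pro-represented by complete Noetherian local rings, the first ring is then a power series ring over the second~\cite[Proposition~2.5]{Schlessinger}. For pro-representable functors we write $F\sim G$ when their rings are stably isomorphic. The ring $R_\xi$ pro-represents the functor $\Def_\xi$ of lifts of $\xi$.

Since $k$ is algebraically closed and $p\ne2$, every perfect symmetric form over $A$ or $\Lambda$ has an orthonormal basis, and orthonormal bases lift along small extensions.

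Let $m\geqslant6$ with $m\equiv2\pmod4$. Let $E$ be the free $\Lambda$-module with basis $f_1,\ldots,f_m$, and put
\[
 V=E\oplus E^*,\qquad q(f+\lambda)=\lambda(f).
\]
Fix coordinates in which $q$ is a sum of $2m$ squares. The vector $f+\lambda$ acts on $\ext E$ by $f\wedge{}+\iota_\lambda$. Write $\int\alpha$ for the coefficient of $f_1\cdots f_m$ in $\alpha$, and $\alpha\mapsto\alpha^{\mathsf t}$ for the anti-automorphism that fixes $E$. The form $\int\alpha^{\mathsf t}\beta$ is perfect, the action of $V$ is self-adjoint for it, and it has symmetry $(-1)^{m(m-1)/2}=-1$; see~\cite[Ch.~III]{Chevalley}.

Let $H$ be a finite free $\Lambda$-module with a perfect alternating form, and set
\[
 S^0=\ext^{\mathrm{even}}E\otimes H,\qquad
 S^1=\ext^{\mathrm{odd}}E\otimes H,\qquad N=\rk S^0=\rk S^1.
\]
The product forms on $S^0$ and $S^1$ are perfect and symmetric, and
\begin{equation}\label{eq:clifford}
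 x(x\sigma)=q(x)\sigma,\qquad
 \langle x\sigma,\tau\rangle=\langle\sigma,x\tau\rangle
 \qquad(x\in V).
\end{equation}
We keep the same letters after extending scalars to $A$.

Call a submodule $K\subset S^0$ over $A$ \emph{removable} if it is a totally isotropic direct summand and the span $VK\subset S^1$ is a direct summand on which the form is perfect. In that case put
\[
 W=(VK)^\perp\subset S^1,\qquad U=K^\perp/K .
\]
Both carry perfect symmetric forms. By \eqref{eq:clifford} we have $xW\subset K^\perp$ and $\langle xw,xw\rangle=q(x)\langle w,w\rangle$. Hence, in orthonormal bases, the map
\begin{equation}\label{eq:subquotient}
 V\times W\longrightarrow U,\qquad (x,w)\longmapsto xw\bmod K,
\end{equation}
is a formula of type $[2m,\ N-\rk VK,\ N-2\rk K]$.

Let $Q\subset\PP(V)$ be the quadric $q=0$. On $Q$, let $\cS$ be the image of Clifford multiplication $S^1\otimes\cO(-1)\to S^0\otimes\cO$. Its fibre at $z$ is $zS^1=\ker(z|_{S^0})$. It is a \emph{Lagrangian} subbundle, that is, $\cS^\perp=\cS$, so $(S^0\otimes\cO)/\cS=\cS^*$. We need the following standard facts about this sum of spinor bundles; compare~\cite{BEH,Ottaviani}.

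\begin{lemma}\label{lem:spinor}
Let $\Omega$ be an open subscheme of $Q_A$ whose complement has codimension at least $4$. On $\Omega$ the following hold.
\begin{enumerate}
\item[(i)] $H^1$ and $H^2$ vanish for all twists of $\cO$, $\cS$ and $\cS^*$.
\item[(ii)] $H^0(\cO)=A$, $H^0(\cO(1))=V^*$, $H^0(\cS)=0$, $H^0(\cS(1))=S^1$ and $H^0(\cS^*)=S^0$.
\item[(iii)] $\End(\cS)=\End(H)$ and $\Ext^1(\cS,\cS)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the length of $A$ we may assume that $A=k$. Removing a closed set of codimension at least $4$ from a smooth variety does not change $H^0$, $H^1$ or $H^2$ of a vector bundle, so we may assume that $\Omega=Q$. On $\PP(V)$ there are resolutions
\[
 0\to S^0(-2)\to S^1(-1)\to\cS\to0,\qquad
 0\to S^1(-1)\to S^0\to\cS^*\to0 .
\]
Together with the resolution of $\cO_Q$, they give (i) and (ii).

Suppose that a sheaf on $Q$ is the cokernel of an injective map $\phi\colon\cO(-2)^a\to\cO(-1)^a$ on $\PP(V)$. It is killed by $q$, so $\phi\psi=\psi\phi=q$ for a unique matrix $\psi$ of linear forms. Such sheaves therefore form a category equivalent to that of finite-dimensional $\Z/2$-graded modules over the Clifford algebra of $q$. This category is semisimple, and $\ext E$ is a simple object with only scalar endomorphisms. By (i) and the horseshoe lemma, an extension of $\cS$ by $\cS$ on $Q$ comes from an extension in this category. This proves (iii).
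\end{proof}

Now let $K_0$ be removable over $k$, and let $\xi$ be the formula \eqref{eq:subquotient} in some orthonormal bases. Let $\cK(A)$ be the set of removable lifts $K$ of $K_0$, together with orthonormal bases of $W$ and $U$ lifting the chosen ones. Then \eqref{eq:subquotient} defines a morphism $\cK\to\Def_\xi$.

\begin{proposition}\label{prop:criterion}
Suppose that the sequence
\begin{equation}\label{eq:exact}
 0\longrightarrow K_0\xrightarrow{\ z\ }VK_0\xrightarrow{\ z\ }S^0
\end{equation}
is exact for all $z\in Q(k)$ outside a closed subset of codimension at least $4$. Then $\cK\to\Def_\xi$ is smooth.
\end{proposition}

\begin{proof}
We work on the complement $\Omega$ of that subset.

\emph{Step 1: the image bundle.}
Let $z\in\Omega(k)$. Exactness of \eqref{eq:exact} gives $K_0\cap\cS_z=0$. Since $\cS_z$ is Lagrangian, the pairing $\cS_z\to K_0^*$ is surjective. With $W_0=(VK_0)^\perp$, exactness also gives
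\[
 (zW_0)^\perp=\{u\in S^0: zu\in VK_0\}=K_0+\cS_z .
\]
Thus $zW_0=\cS_z\cap K_0^\perp$. This space embeds in $K_0^\perp/K_0$ and has half its dimension.

Consider any lift of $\xi$ to $A$, written as a map $a\colon W\otimes\cO(-1)\to U\otimes\cO$. Its reduction to $k$ has constant rank $\frac12\rk U$. Locally, therefore, its image contains a subbundle $\cL$ of that rank. The image is totally isotropic because $q=0$ on $Q_A$, so it lies in $\cL^\perp=\cL$. Hence \emph{the image of $a$ is a Lagrangian subbundle $\cL$ of $U\otimes\cO$.} If the lift comes from a removable $K$, then Nakayama's lemma identifies $\cL$ with $\cS\cap K^\perp$, and we have an exact sequence
\begin{equation}\label{eq:L}
 0\longrightarrow\cL\longrightarrow\cS\longrightarrow K^*\otimes\cO\longrightarrow0 .
\end{equation}
In particular, the bundle $\cL_0$ of $\xi$ has $H^2(\cL_0)=0$, by Lemma~\ref{lem:spinor}(i).

\emph{Step 2: recovering $K$.}
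Let $A\to\bar A$ be a small extension. Let $(W,U,a)$ be a lift of $\xi$ to $A$ whose reduction to $\bar A$ comes from a given element of $\cK(\bar A)$, with submodule $\bar K$. Let $\cL$ be its image bundle, and $\bar\cL$ the reduction of $\cL$. Since $H^2(\cL_0)=0$, the map $H^1(\cL)\to H^1(\bar\cL)$ is surjective. So the extension \eqref{eq:L} for $\bar K$ lifts to an extension
\[
 0\longrightarrow\cL\longrightarrow\cF\longrightarrow K^*\otimes\cO\longrightarrow0,
\]
where for the moment $K$ is just a free $A$-module lifting $\bar K$. The bundle $\cF$ lifts $\cS_{\bar A}$. By Lemma~\ref{lem:spinor}(iii) there is an isomorphism $\cF\cong\cS$ that is the identity over $\bar A$. The surjection $\cS\to K^*\otimes\cO$ is then given by a map $K\to H^0(\cS^*)=S^0$ lifting the inclusion of $\bar K$. Thus $K$ is a direct summand of $S^0$, the sequence \eqref{eq:L} holds, and $\cL=\cS\cap K^\perp$.

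\emph{Step 3: recovering $U$.}
Dualising \eqref{eq:L} gives
\begin{equation}\label{eq:sections}
 H^0(\cL^*)=S^0/K=(K^\perp)^* .
\end{equation}
So the inclusion $\cL\subset U\otimes\cO$ is the restriction of a unique linear map $\pi\colon K^\perp\to U$. By uniqueness, $\pi$ reduces over $\bar A$ to the quotient map. In particular it is surjective.

The symmetric form $\beta(u,u')=\langle\pi u,\pi u'\rangle$ on $K^\perp$ vanishes on $\cL\times\cL$. By \eqref{eq:L} we have $(K^\perp\otimes\cO)/\cL\cong(S^0\otimes\cO)/\cS=\cS^*$, so $\beta$ defines a map $\cL\to\cS$. Since $H^0(\cS)=H^1(\cS)=0$, the sequence \eqref{eq:L} gives
\[
 \Hom(\cL,\cS)=\End(\cS)=\End(H).
\]
Hence there is a unique $g\in\End(H)$ such that $\beta(u,u')=\langle gu,u'\rangle$ for local sections $u$ of $\cL$ and all $u'\in K^\perp$. By \eqref{eq:sections} this equality holds for all $u\in K^\perp$. Uniqueness shows that $g$ is self-adjoint and that $g=1+\varepsilon g_1$ for some $g_1$.

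Compose the isomorphism $\cF\cong\cS$ with the self-adjoint square root $1+\frac12\varepsilon g_1$ of $g$, and redefine $K$ and $\pi$ accordingly. Nothing changes over $\bar A$, and now
\[
 \langle\pi u,\pi u'\rangle=\langle u,u'\rangle\qquad(u,u'\in K^\perp).
\]
It follows that $\ker\pi\subset(K^\perp)^\perp=K$. These are direct summands of the same rank, so they are equal. Therefore $K$ is totally isotropic and $\pi$ induces an isometry $K^\perp/K\cong U$.

\emph{Step 4: recovering $W$.}
The map $a$ gives a linear map
\[
 j\colon W\longrightarrow H^0(\cL(1))\subset H^0(\cS(1))=S^1
\]
lifting the given inclusion over $\bar A$. On $\Omega$ we have $xj(w)\in K^\perp$ and $a(x)w=\pi(xj(w))$. Both statements are linear in $x$, so they hold identically, by Lemma~\ref{lem:spinor}(ii). Comparing norms gives $q(x)\langle w,w\rangle=q(x)\langle jw,jw\rangle$, so $j$ is an isometric embedding. Finally, $VK\subset j(W)^\perp$, with equality over $k$, and hence with equality over $A$. Thus $K$ is removable. With the bases supplied by $j$ and $\pi$, it is an element of $\cK(A)$ that lifts the given element and induces the given formula.
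\end{proof}

\section{The formula attached to a matrix}\label{sec:formula}

For a matrix $C_0$ of rank $d$ over $k$, let $\cM(C_0)$ be the functor of lifts of $C_0$ that vanish in every position where $C_0$ vanishes and whose minors of size $d+1$ are zero. Such a lift has an invertible minor of size $d$. It therefore factors through $A^d$, uniquely up to $\mathrm{GL}_d(A)$. Consequently,
\begin{equation}\label{eq:factor}
 \text{every factorisation of its reduction through $\bar A^d$ lifts to $A$.}
\end{equation}

Call $C_0$ \emph{balanced} if it is square, of size $h$ say, and has exactly $M$ non-zero entries in each row and each column, where $M\geqslant3$ is odd and
\begin{equation}\label{eq:size}
 (2hM)^2\leqslant2^M .
\end{equation}
We shall attach to such a matrix a formula $\xi$ with $\Def_\xi\sim\cM(C_0)$.

\subsection{The subspace of pure spinors}\label{sec:construction}

For $\omega=\sum_{a<b}\omega_{ab}f_af_b\in\ext^2E$, put
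\[
 e^\omega=\prod_{a<b}(1+\omega_{ab}f_af_b),\qquad \Pf(\omega)=\int e^\omega .
\]
These definitions make sense over any ring. We have $e^{\omega+\omega'}=e^\omega e^{\omega'}$ and $(e^\omega)^{\mathsf t}=e^{-\omega}$. Hence, for $v,v'\in H$ and $f,f'\in E$,
\begin{align}
 \langle e^\omega\otimes v,\ e^{\omega'}\otimes v'\rangle
 &=\langle v,v'\rangle\Pf(\omega'-\omega),\label{eq:pair0}\\
 \langle fe^\omega\otimes v,\ f'e^{\omega'}\otimes v'\rangle
 &=\langle v,v'\rangle\int ff'e^{\omega'-\omega}.\label{eq:pair1}
\end{align}
The submodule $L_\omega=\{\lambda-\iota_\lambda\omega:\lambda\in E^*\}$ is totally isotropic, $V=E\oplus L_\omega$, and
\begin{equation}\label{eq:contract}
 (\lambda-\iota_\lambda\omega)(e^\omega\eta)=e^\omega\,\iota_\lambda\eta
 \qquad(\eta\in\ext E).
\end{equation}
In particular,
\begin{equation}\label{eq:spans}
 Ve^\omega=e^\omega E,\qquad
 V(Ve^\omega)=e^\omega\bigl(\ext^0E\oplus\ext^2E\bigr).
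\end{equation}

Let $C_0$ be balanced, of size $h$ and rank $d$. Let $I_1$ and $I_2$ index its rows and columns, and put $I=I_1\sqcup I_2$. Its non-zero entries are the edges of an $M$-regular bipartite graph on $I$. By K\"onig's theorem we may colour the edges with $1,\ldots,M$ so that each vertex lies on exactly one edge of each colour.

Take $m=2M$, and let $H=D\oplus D^*$ with $D$ free of rank $d$ and the standard alternating form. Factorising $C_0$, choose over $k$ vectors $v_i\in D$ for $i\in I_1$ and $v_j\in D^*$ for $j\in I_2$ with $\langle v_i,v_j\rangle=(C_0)_{ij}$. They are non-zero and span $D$ and $D^*$. For all $i,j\in I$,
\begin{equation}\label{eq:v}
 \langle v_i,v_j\rangle\ne0\quad\Longleftrightarrow\quad\text{$i$ and $j$ are adjacent.}
\end{equation}

Label the edges by elements of $k$, and let $u_{ic}$ be the label of the edge of colour $c$ at $i$. Put $\theta_c=f_{2c-1}f_{2c}$ and
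\[
 \omega_i=\sum_{c=1}^M u_{ic}\theta_c,\qquad
 \kappa_i=e^{\omega_i}\otimes v_i,\qquad
 K_0=\sum_{i\in I}k\kappa_i .
\]
We write $L_i=L_{\omega_i}$.

\begin{lemma}\label{lem:labels}
The labels can be chosen pairwise distinct and such that the sum $\sum_{i\in I}V(V\kappa_i)$ is direct.
\end{lemma}

\begin{proof}
It is enough to make $\sum_iV(Ve^{\omega_i})$ direct. By \eqref{eq:spans}, this means that its dimension is at least $2h\bigl(1+\binom m2\bigr)$. Since $e^{\omega_i}=\prod_c(1+u_{ic}\theta_c)$, the line spanned by $e^{\omega_i}$ is defined for labels in $\PP^1(k)$, where the label $\infty$ contributes the factor $\theta_c$. The dimension condition is open on this product of projective lines. So it suffices to satisfy it at one point.

Give each edge the label $0$ or $\infty$, independently and with equal probability. The spinor at $i$ becomes the monomial $\prod_{c\in B_i}\theta_c$, where $B_i=\{c:u_{ic}=\infty\}$. Applying $V$ twice gives the span of the $1+\binom m2$ monomials whose index sets differ from its index set in $0$ or $2$ places. These spans are independent if $|B_i\triangle B_j|\geqslant3$ whenever $i\ne j$.

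Two distinct vertices share at most one edge. Hence $|B_i\triangle B_j|\leqslant2$ has probability at most
\[
 2^{-(M-1)}\Bigl(1+(M-1)+\tbinom{M-1}2\Bigr)\leqslant M^22^{-M}.
\]
There are fewer than $(2h)^2$ pairs, so \eqref{eq:size} shows that a suitable labelling exists.
\end{proof}

Fix labels as in the lemma. Since they are distinct, for $i\ne j$ we have
\begin{equation}\label{eq:pf}
 \Pf(\omega_j-\omega_i)=\prod_c(u_{jc}-u_{ic})=0
 \quad\Longleftrightarrow\quad\text{$i$ and $j$ are adjacent.}
\end{equation}
If $ij$ is an edge of colour $c$, then only the $c$-th factor vanishes, and
\begin{equation}\label{eq:edge}
 \int\theta\,e^{\omega_j-\omega_i}
 =\gamma_{ij}\cdot(\text{coefficient of $\theta_c$ in $\theta$})
 \qquad(\theta\in\ext^2E),
\end{equation}
where $\gamma_{ij}\ne0$ is the product of the other factors. In all cases $\omega_j-\omega_i$ has rank at least $m-2$.

\begin{lemma}\label{lem:removable}
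The subspace $K_0$ is removable and satisfies the hypothesis of Proposition~\ref{prop:criterion}. The resulting formula $\xi$ has type
\begin{equation}\label{eq:type}
 \bigl[\,4M,\ \ 4^Md-4hM,\ \ 4^Md-4h\,\bigr].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:pair0}, \eqref{eq:v} and \eqref{eq:pf}, the space $K_0$ is totally isotropic. It has dimension $2h$ by Lemma~\ref{lem:labels}.

The space $VK_0$ is spanned by the $2hm$ vectors $f_a\kappa_i$. By \eqref{eq:pair1}, \eqref{eq:v} and \eqref{eq:edge}, the only non-zero products among them are those of $f_{2c-1}\kappa_i$ with $f_{2c}\kappa_j$, where $i$ and $j$ are joined by an edge of colour $c$. Their Gram matrix thus has exactly one non-zero entry in each row and column. So $VK_0$ is non-degenerate of dimension $4hM$. As $N=2^{m-1}\cdot2d=4^Md$, we obtain \eqref{eq:type}.

Let $z$ be isotropic and not in $L_i$. Write $z=f+l$ with $0\ne f\in E$ and $l\in L_i$. If $f'\in E$ and $z(f'\kappa_i)=0$, then \eqref{eq:contract} gives $f\wedge f'=0$. Hence
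\begin{equation}\label{eq:kernel}
 \ker(z|_{V\kappa_i})=k\,z\kappa_i\ne0 .
\end{equation}
By Lemma~\ref{lem:labels}, the sequence \eqref{eq:exact} is therefore exact outside $\bigcup_i\PP(L_i)$. This set has codimension $m-1\geqslant4$ in $Q$.
\end{proof}

\subsection{Computation of the deformations}\label{sec:deformations}

Let $\cP(A)$ be the set of lifts $(\tilde\omega_i,\tilde v_i)_{i\in I}$ of $(\omega_i,v_i)_{i\in I}$ to $A$ such that
\begin{equation}\label{eq:P}
 \langle\tilde v_i,\tilde v_j\rangle\Pf(\tilde\omega_j-\tilde\omega_i)=0
 \qquad(i,j\in I).
\end{equation}
Given such a lift, let $K$ be the span of the vectors $\tilde\kappa_i=e^{\tilde\omega_i}\otimes\tilde v_i$. It is a totally isotropic direct summand. By \eqref{eq:spans}, the module $VK$ is spanned by the vectors $f_a\tilde\kappa_i$, whose Gram matrix is invertible. So $K$ is a removable lift of $K_0$. We show next that there are no others.

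\begin{lemma}\label{lem:pure}
The morphism from $\cP$ to the functor of removable lifts of $K_0$ is smooth.
\end{lemma}

\begin{proof}
Let $A\to\bar A$ be a small extension, and let $K$ be a removable lift over $A$ whose reduction comes from an element of $\cP(\bar A)$. Lift that element arbitrarily to a family $(\tilde\omega_i,\tilde v_i)$ over $A$, ignoring \eqref{eq:P}. Then $K$ has a basis $\tilde\kappa_i+\varepsilon\eta_i$, where the $\eta_i$ lie in $S^0$ over $k$.

Fix $i$. Let $l\in L_i$, and lift it to $\tilde l\in L_{\tilde\omega_i}$. Since $VK$ is a direct summand,
\[
 \varepsilon\,l\eta_i=\tilde l(\tilde\kappa_i+\varepsilon\eta_i)
 \in VK\cap\varepsilon S^1=\varepsilon\,VK_0 .
\]
So $l\eta_i=\sum_j\tau_j(l)$ for unique linear maps $\tau_j\colon L_i\to V\kappa_j$. As $l(l\eta_i)=0$, Lemma~\ref{lem:labels} gives $l\tau_j(l)=0$ for each $j$.

Let $j\ne i$. By \eqref{eq:kernel}, the vector $\tau_j(l)$ is a multiple of $l\kappa_j$ whenever $l\notin L_j$. The coordinates of $\tau_j(l)$ and of $l\kappa_j$ are linear forms in $l$, and all their $2\times2$ minors vanish. The map $l\mapsto l\kappa_j$ has the same rank as $\omega_j-\omega_i$, which is at least $2$, so two of its coordinates are coprime. Unique factorisation now gives $\tau_j(l)=c_j\,l\kappa_j$ for a constant $c_j$.

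Replacing $\eta_i$ by $\eta_i-\sum_{j\ne i}c_j\kappa_j$ does not change $K$, and afterwards $L_i\eta_i\subset V\kappa_i$. Write $\eta_i=e^{\omega_i}\eta$. By \eqref{eq:contract}, all the contractions $\iota_\lambda\eta$ lie in $E\otimes v_i$. An exterior form of positive degree whose contractions all vanish is zero. It follows that $\eta=1\otimes v+\theta\otimes v_i$ for some $v\in H$ and $\theta\in\ext^2E$. Therefore
\[
 \tilde\kappa_i+\varepsilon\eta_i
 =e^{\tilde\omega_i+\varepsilon\theta}\otimes(\tilde v_i+\varepsilon v).
\]
Making this correction for every $i$, we obtain a family that lifts the given one and whose spinors span $K$. It satisfies \eqref{eq:P} because $K$ is totally isotropic.
\end{proof}

\begin{proposition}\label{prop:matrix}
Let $C_0$ be a balanced matrix, and let $\xi$ be the formula of Lemma~\ref{lem:removable}. Then $\Def_\xi\sim\cM(C_0)$.
\end{proposition}

\begin{proof}
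Let $\cP'$ parametrise elements of $\cP$ together with lifts of the orthonormal bases of $W$ and $U$. It is isomorphic to the product of $\cP$ with the formal completions of two orthogonal groups, so $\cP'\sim\cP$. Both maps in $\cP'\to\cK\to\Def_\xi$ are smooth, by Lemma~\ref{lem:pure} and Proposition~\ref{prop:criterion}. Hence $\Def_\xi\sim\cP$.

The equation \eqref{eq:P} is trivial for $i=j$. For $i\ne j$, exactly one of its two factors is a unit, by \eqref{eq:v} and \eqref{eq:pf}. So $\cP=\cP_\omega\times\cP_v$, where the two factors are defined by
\begin{align*}
 \cP_\omega&:\quad \Pf(\tilde\omega_j-\tilde\omega_i)=0
 &&\text{for adjacent $i,j$},\\
 \cP_v&:\quad \langle\tilde v_i,\tilde v_j\rangle=0
 &&\text{for non-adjacent $i,j$}.
\end{align*}
Let $\tilde u_{ic}$ be the coefficient of $\theta_c$ in $\tilde\omega_i$. By \eqref{eq:edge}, the equation for an edge $ij$ of colour $c$ has differential $\gamma_{ij}(d\tilde u_{jc}-d\tilde u_{ic})$. Each pair $(i,c)$ belongs to only one edge, so these differentials are independent over $k$. Thus $\cP_\omega$ is smooth over $\Lambda$, and $\cP\sim\cP_v$.

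Consider an element of $\cP_v(A)$. The vectors $\tilde v_i$ with $i\in I_1$ are pairwise orthogonal, and some $d$ of them span a direct summand $D_1$ of rank $d$. This summand is Lagrangian in $H$, so it contains the rest of them. Similarly, the $\tilde v_j$ with $j\in I_2$ span a Lagrangian $D_2$ complementary to $D_1$. Hence the matrix $(\langle\tilde v_i,\tilde v_j\rangle)_{i\in I_1,\,j\in I_2}$ belongs to $\cM(C_0)(A)$.

Conversely, a pair of complementary Lagrangians lifting $(D,D^*)$, together with a factorisation through them of an element of $\cM(C_0)(A)$ that lifts our factorisation of $C_0$, gives an element of $\cP_v(A)$. Pairs of complementary Lagrangians lift along small extensions because symplectic bases do, and factorisations lift by \eqref{eq:factor}. So $\cP_v\to\cM(C_0)$ is smooth.
\end{proof}

\subsection{Configurations of points and lines}\label{sec:configurations}

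A \emph{configuration} is a finite family of points and lines in $\PP^2(k)$. Its deformations over $A$ are the lifts to $\PP^2(A)$ that preserve every incidence. We use the scheme-theoretic form of Mn\"ev's theorem~\cite{Mnev}. In the sources cited below four points of the configuration are fixed, which only removes a smooth factor $\mathrm{PGL}_3$.

\begin{proposition}[{\cite[Theorem~3.1]{Vakil}, \cite{LeeVakil}}]\label{prop:mnev}
For every scheme $Y$ of finite type over $\Z$ and every $y\in Y(k)$, there is a configuration whose deformation ring is stably isomorphic to $\widehat\cO_{Y,y}$.
\end{proposition}

\begin{lemma}\label{lem:balance}
For every configuration $\Gamma$ there is a balanced matrix $C_0$ with $\cM(C_0)\sim\Def_\Gamma$.
\end{lemma}

\begin{proof}
Adding a point or a line with no incidences multiplies $\Def_\Gamma$ by a smooth factor. So we may assume that $\Gamma$ has $b$ points $P_i$ and $b$ lines $\ell_j$, that the points are not collinear and the lines are not concurrent, and that each point and each line has fewer than $b/2$ incidences.

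Choose homogeneous coordinates, and let $B_0=(\ell_j(P_i))$, a matrix of rank $3$. The functor of incidence-preserving lifts of the coordinate vectors is smooth over $\Def_\Gamma$. By \eqref{eq:factor} it is also smooth over $\cM(B_0)$. Hence $\Def_\Gamma\sim\cM(B_0)$.

The bipartite graph of non-zero entries of $B_0$ has minimum degree greater than $b/2$. After the two ends of an edge are deleted, the minimum degree is still at least $(b-1)/2$, and Hall's theorem gives a perfect matching of what remains. So every edge lies in a perfect matching. Take one such matching for each edge, and repeat any of them as often as desired. For every sufficiently large odd $M$ this produces an $M$-regular multigraph with the same adjacencies. Give each of its $bM$ edges $e$ a non-zero weight $t_e\in k$, in such a way that the weights of the edges from $i$ to $j$ add up to $(B_0)_{ij}$.

Choose an invertible $M\times M$ matrix $Z$ whose only zero entry is $Z_{11}$ and for which $(Z^{-1})_{11}\ne0$; a general matrix with $Z_{11}=0$ will do. Start with the $b\times b$ zero matrix. For each edge $e$, from $i$ to $j$ say, adjoin $M$ new rows and $M$ new columns meeting in a diagonal block $Z_e=Z$. Put an entry $\alpha_e$ in row $i$ and the first new column, and an entry $\beta_e$ in the first new row and column $j$, where
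\[
 -\alpha_e(Z_e^{-1})_{11}\beta_e=t_e .
\]
All other entries are zero. The resulting matrix $C_0$ has size $h=b(1+M^2)$ and exactly $M$ non-zero entries in each row and column. For large $M$ it satisfies \eqref{eq:size}, so it is balanced.

Let $C$ be any lift of $C_0$ with the same zero entries, and let $B$ be the Schur complement of its blocks $\tilde Z_e$. Then
\[
 B_{ij}=-\sum_{e\colon i\to j}\tilde\alpha_e(\tilde Z_e^{-1})_{11}\tilde\beta_e ,
\]
so $B$ lifts $B_0$ and has the same zero entries. Row and column operations show that $C_0$ has rank $bM^2+3$, and that the minors of $C$ of size $bM^2+4$ generate the same ideal as the minors of $B$ of size $4$. We obtain a morphism $\cM(C_0)\to\cM(B_0)$. It is smooth: each entry $B_{ij}$ that is not required to vanish depends, with a unit coefficient, on a parameter $\tilde\alpha_e$ that occurs in no other entry, and can therefore be adjusted freely.
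\end{proof}

This completes the proof of Theorem~\ref{thm:main}. For a finite projective plane the matrix $B_0$ is already balanced when $p\geqslant5$, which gives explicit types without the use of Mn\"ev's theorem.

\begin{corollary}\label{cor:plane}
Let $p\geqslant5$ and $h=p^2+p+1$. There is a formula of type
\[
 \bigl[\,4p^2,\ \ 3\cdot4^{p^2}-4p^2h,\ \ 3\cdot4^{p^2}-4h\,\bigr]
\]
over $\overline{\F}_p$ that lifts to no local ring in which $p\ne0$.
\end{corollary}

\begin{proof}
Let $C_0=(\ell_j(P_i))$, where $P_i$ and $\ell_j$ run over all points and lines of $\PP^2(\F_p)$. This matrix has size $h$ and rank $3$, with $M=p^2$ non-zero entries in each row and column. Inequality \eqref{eq:size} holds for $p\geqslant5$. By \eqref{eq:type}, the attached formula $\xi$ has the stated type.

An element of $\cM(C_0)(A)$ gives an incidence-preserving lift of $\PP^2(\F_p)$ to $\PP^2(A)$. After a change of coordinates, the four standard reference points lift to themselves. Joins and intersections of elements that are distinct over $k$ are uniquely determined over $A$. So the point $(1:-1:0)$ and the lines $y=0$ and $y=z$ lift to themselves too.

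Suppose that $(a:0:1)$ lifts to the point with the same integer coordinates. Projecting it from $(0:1:0)$ to the line $y=z$, and then from $(1:-1:0)$ to the line $y=0$, shows that the same is true of $(a+1:0:1)$. After $p$ steps we find $(p:0:1)=(0:0:1)$ in $\PP^2(A)$, so $p=0$ in $A$. By Proposition~\ref{prop:matrix} we have $p=0$ in $R_\xi$, and we conclude as in Corollary~\ref{cor:lift}.
\end{proof}

\end{document}
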